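\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{UNIQUENESS OF THE CONSTANT MEAN CURVATURE FOLIATION IN ASYMPTOTICALLY FLAT 3-MANIFOLDS WITH ARBITRARY DECAY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}

\begin{document}
\maketitle

\begin{abstract}
We study constant mean curvature spheres in asymptotically flat 3-manifolds of nonnegative scalar curvature whose metric decays at an arbitrary rate $q>0$. The mass is positive and may be infinite. We construct a sequence of strictly stable spheres that exhausts the end, and prove that every stable foliation satisfying a radius condition contains almost all of them. In particular, there is at most one such foliation by strictly stable spheres. If the metric has a homogeneous leading term of order $q<1/2$, we also prove that the foliation exists. Earlier results require $q>1/2$ and finite mass.
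\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Riemannian 3-manifold with scalar curvature $R$. We write $f=O_\infty(|x|^{-q})$ if $\partial^kf=O(|x|^{-q-k})$ for all $k\ge0$.

\begin{definition}
Let $q>0$. We call $(M,g)$ \emph{asymptotically flat of order $q$} if the complement of a compact set $\mathcal K$ is diffeomorphic to $\R^3\setminus \overline{B_1(0)}$, with
\[
g_{ij}=\delta_{ij}+h_{ij},\qquad h_{ij}=O_\infty(|x|^{-q}).
\]
\end{definition}

For $q\le1/2$ the ADM integral depends on the coordinates \cite{DS}. We therefore define the mass in the harmonic coordinates of Bartnik \cite{B}, which exist for every $q>0$.

\begin{definition}\label{mass}
Suppose $R\ge0$. In harmonic coordinates at infinity, put
\[
U^i=\sqrt{\det g}\,(g^{jk}\Gamma^i_{jk}-g^{ij}\Gamma^k_{jk})=h_{ij,j}-h_{jj,i}+O(|h||\partial h|).
\]
If $R+|\partial h|^2$ is integrable near infinity, the \emph{mass} is
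\[
m=\frac1{16\pi}\lim_{r\to\infty}\int_{|x|=r}U^i\frac{x^i}{r}.
\]
Otherwise $m=+\infty$.
\end{definition}

The limit exists by (\ref{LL}) below. It is the ADM mass when $q>1/2$.

A constant mean curvature (CMC) sphere $\Sigma$ is \emph{stable} if
\[
\int_\Sigma fLf\ge0\quad\text{whenever}\quad\int_\Sigma f=0,\qquad L=-\Delta-|A|^2-Ric(\nu,\nu).
\]
It is \emph{strictly stable} if the inequality is strict for $f\neq0$. Put $r_0(\Sigma)=\min_\Sigma|x|$ and $r_1(\Sigma)=\max_\Sigma|x|$. A \emph{foliation} is a smooth family of embedded spheres that enclose $\mathcal K$, move outward with positive normal speed, and fill the complement of a compact set.

Huisken and Yau \cite{HY} and Ye \cite{Y} constructed CMC foliations of asymptotically Schwarzschild ends. The uniqueness theorem of \cite{HY} has a radius condition $r_1\le r_0^{s}$, which Qing and Tian \cite{QT} removed. Huang \cite{H} treated $q>1/2$ under parity conditions, and Nerz \cite{N} dispensed with parity. For $q=1$, Ma proved uniqueness under a logarithmic radius condition for metrics $\delta+h^1(\theta)/|x|+O(|x|^{-2})$ with $h^1$ close to $\delta$ \cite{Ma1}, and then in general \cite{Ma2}. The strongest result we know for nonnegative scalar curvature is the following. See \cite{CM} for a survey.

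\begin{theorem}[Nerz \cite{N}, Eichmair--Koerber \cite{EK}]\label{old}
Let $(M,g)$ be complete and asymptotically flat of order $q>1/2$. Suppose $R\ge0$, $R=o(|x|^{-3})$ and $0<m<\infty$. Then the end is foliated by stable CMC spheres. Every stable CMC sphere that encloses a sufficiently large ball is a leaf.
\end{theorem}

In all these works the mass supplies the force that holds a sphere in place, and the terms quadratic in $h$ are errors. On a sphere of radius $r$ these terms have size $r^{1-2q}$, so the argument stops at $q=1/2$. Slower decay is nevertheless natural in general relativity: small vacuum data of any order $q>0$ have complete developments \cite{Sh}. Our main result is that uniqueness holds at every rate.

\begin{theorem}\label{main}
Let $(M,g)$ be asymptotically flat of order $q>0$, with $R\ge0$ and $0<m\le\infty$. There exist $\eta>0$ and strictly stable CMC spheres $\Sigma_i$ enclosing $\mathcal K$, with $r_0(\Sigma_i)\to\infty$, such that the following holds. Every foliation by stable CMC spheres whose large leaves satisfy
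\begin{equation}\label{pinch}
r_1\le r_0^{1+\eta}
\end{equation}
contains all but finitely many $\Sigma_i$. If one of two such foliations has strictly stable leaves, then the two coincide outside a compact set.
\end{theorem}

\begin{remark}\label{rem}
Completeness is not assumed. The hypothesis on $m$ is used only if $Ric=O(|x|^{-2-p})$ and $R=O(|x|^{-2-2p})$ for every $p<1/2$. The theorem also covers $q>1/2$ with non-integrable scalar curvature.
\end{remark}

\begin{remark}
The condition $R\ge0$ cannot be dropped, and a strictly stable foliation satisfying (\ref{pinch}) need not exist. See Examples \ref{ex1} and \ref{ex2}. Unlike Theorem \ref{old}, our theorem retains a radius condition. We do not know whether uniqueness holds without it.
\end{remark}

For metrics with a homogeneous leading term, as in \cite{Ma1} but with slow decay, we obtain the whole foliation and the uniqueness of single spheres. We write $R'(h)=h_{ij,ij}-\Delta\tr h$ and $Ric'(h)$ for the linearized curvatures at $\delta$.

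\begin{theorem}\label{homog}
Let $0<q<1/2$ and $\varepsilon>0$. Suppose
\[
g=\delta+h^1+O_\infty(|x|^{-q-\varepsilon}),\qquad 0\le R=R^1+O_\infty(|x|^{-2-2q-\varepsilon}),
\]
where $h^1$ and $R^1$ are smooth and homogeneous of degrees $-q$ and $-2-2q$. Suppose that $Ric'(h^1)$ and $R^1$ are not both identically zero. Then the end is foliated by strictly stable CMC spheres $\Sigma_r$ of area $4\pi r^2$, and $r^{-1}\Sigma_r$ converges to a unit sphere $S_1(b)$ with $|b|<1$. For each $C$, every stable CMC sphere enclosing $\mathcal K$ with $r_1\le Cr_0$ and $r_0$ sufficiently large is a leaf.
\end{theorem}

As in \cite{Y,BE,CE,EK}, we reduce the problem to a function $\Phi(a,r)$ on the space of Euclidean balls. For slow decay its quadratic part is of leading order, and there is no reason for $\Phi$ to be concave in $a$. The new ingredient is that $R\ge0$ implies, through second order in $h$, the hyperbolic inequality
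\[
\partial_r^2\Phi-(e\cdot\nabla_a)^2\Phi-\frac2r\,\partial_r\Phi\ge0\qquad\text{for every unit vector }e.
\]
It makes a suitable gradient flow move through nested balls, and all stable foliations must pass through the end point of this flow. This step borrows ideas from the theory of cross-positive matrices \cite{SV} and cooperative systems \cite{Hi}.

In Section 2 we set up the reduction and show that stable spheres belong to the reduced family. In Section 3 we prove the hyperbolic inequality, and in Section 4 we draw its consequences. In Section 5 we use harmonic coordinates to fix the decay rate and fill in the end. In Section 6 we prove the theorems and give the examples.

\section{Reduction and curvature estimates}

We identify $(a,r)\in\R^3\times(0,\infty)$ with the ball $B_r(a)$, whose boundary is $S_r(a)$. For a function $\phi(a,r)$ and a unit vector $e\in\R^3$, write $\phi_r=\partial_r\phi$ and $\phi_e=e\cdot\nabla_a\phi$. Define
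\[
\cP_e\phi=\phi_{rr}-\phi_{ee}-\frac2r\phi_r,\qquad \cM\phi=\phi_r-|\nabla_a\phi|=\min_e(\phi_r+\phi_e).
\]
Note that $\cP_e(r^k)=k(k-3)r^{k-2}$. For a function $\varrho$ on $\R^3$, put
\[
\Phi_\varrho(a,r)=\frac18\int_{B_r(a)}(r^2-|x-a|^2)\varrho\,dx.
\]
With $\theta=(x-a)/r$, differentiation gives
\begin{equation}\label{matter}
\begin{split}
\cM\Phi_\varrho&=\min_e\frac14\int_{B_r(a)}\big(r+(x-a)\cdot e\big)\varrho,\\
\cP_e\Phi_\varrho&=\frac r4\int_{S_r(a)}\big(1-(e\cdot\theta)^2\big)\varrho .
\end{split}
\end{equation}

Fix a closed shell $\mathcal A$ around the unit sphere, and let $\gamma$ be a metric close to $\delta$ in $C^{12}(\mathcal A)$. The kernel of $\Delta+2$ on $S^2$ is spanned by $\theta^1,\theta^2,\theta^3$. By the implicit function theorem, there is a unique small $u\in C^{2,\alpha}(S^2)$ orthogonal to the $\theta^i$ such that the graph $(1+u)\theta$ has area $4\pi$ and its mean curvature is an affine function of $\theta$. The map $\gamma\mapsto u$ is of class $C^6$.

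Now let $g=\delta+h$ be a smooth metric on $\R^3$, and put $g_{a,r}(y)=g(a+ry)$ componentwise. If $g_{a,r}$ is close to $\delta$ on $\mathcal A$, we obtain a sphere $\Sigma(a,r)$ near $S_r(a)$, with area $4\pi r^2$. It depends smoothly on $(a,r)$. Define
\[
\Phi(a,r)=(\text{volume enclosed by }\Sigma(a,r))-\tfrac{4\pi}3r^3 .
\]
Then $\Phi=\operatorname{vol}_g(B_r(a))+r^3F(g_{a,r})$ for a $C^6$ function $F$ defined near $\delta$ in $C^{12}(\mathcal A)$. By the area constraint and two integrations by parts, the part of $\Phi$ that is linear in $h$ equals
\[
\frac12\int_{B_r(a)}\tr h-\frac r4\int_{S_r(a)}\big(\tr h-h(\theta,\theta)\big)=\Phi_{R'(h)}.
\]
Taylor's theorem therefore gives
\begin{equation}\label{taylor}
\begin{split}
\Phi={}&\Phi_{R'(h)}+\int_{B_r(a)}\Big(\sqrt{\det g}-1-\frac12\tr h\Big)\\
&+\frac{r^3}2D^2F(\delta)[h_{a,r},h_{a,r}]+O\big(r^3\|h_{a,r}\|^3_{C^{14}(\mathcal A)}\big).
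\end{split}
\end{equation}
The error may be differentiated twice in $(a,r)$, with a factor $r^{-1}$ each time.

For $v=(b,c)\in\R^3\times\R$, let $f_v$ be the normal speed of $\Sigma(a,r)$ in the direction $v$. It is close to $c+b\cdot\theta$. Put $\omega=1-rH/2$, an affine function of $\theta$. The area constraint gives $\int Hf_v=8\pi rc$, so
\begin{equation}\label{first}
\int_\Sigma(1-\omega)f_v=4\pi r^2c,\qquad \partial_v\Phi=\int_\Sigma f_v-4\pi r^2c=\int_\Sigma\omega f_v .
\end{equation}

\begin{lemma}\label{crit}
The sphere $\Sigma(a,r)$ has constant mean curvature if and only if $\nabla_a\Phi=0$. In that case stability implies $\nabla_a^2\Phi\le0$, and $\nabla_a^2\Phi<0$ implies strict stability.
\end{lemma}

\begin{proof}
Write $\omega=\omega_0+\omega_1\cdot\theta$ and $f_b=f_{(b,0)}$. By (\ref{first}),
\[
(1-\omega_0)\,\partial_b\Phi=\int(\omega_1\cdot\theta)f_b .
\]
This vanishes for all $b$ exactly when $\omega_1=0$. In that case $\int f_b=0$, and the second variation formula gives $\int f_bLf_b=-H\,\partial_b^2\Phi$. Every function of mean zero is the sum of some $f_b$ and a function orthogonal to all affine functions of $\theta$. The two summands are $L$-orthogonal, because $Lf_b=\partial_bH$ is affine. Finally, $L$ is positive on summands of the second kind, as it is on the round sphere.
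\end{proof}

\begin{lemma}\label{round}
Let $g_i\to\delta$ in $C^{12}(B_5(0))$. Let $\Sigma_i\subset\overline{B_1(0)}$ be stable CMC spheres for $g_i$, of diameter at least $1$, along which $R\ge0$. Then $\Sigma_i=\Sigma(a_i,r_i)$ for some $(a_i,r_i)$ when $i$ is large.
\end{lemma}

\begin{proof}
The Christodoulou--Yau inequality \cite{CY} for stable spheres states that
\[
\int H^2+\frac23\int(R+|\mathring A|^2)\le16\pi .
\]
The first variation formula for the position field gives $|\Sigma_i|\le C\int|H|$, so the areas are bounded. The Gauss equation and Gauss--Bonnet give
\[
\frac14\int H^2-\frac12\int|\mathring A|^2=4\pi+o(1).
\]
Hence $\int|\mathring A|^2\to0$. Simon's Euclidean inequality $\operatorname{diam}^2\le C|\Sigma|\int H^2$ \cite[Lemma 1.1]{Si} bounds the areas from below, so $H$ is bounded.

If $|A|$ were unbounded, rescaling at its maximum would produce a non-flat minimal surface in $\R^3$ with $\mathring A=0$, which is impossible. So each subsequence has a further subsequence converging in $C^{2,\alpha}$ to a round sphere. Choose $r_i$ to be the area radius. Choose $a_i$ so that the graph function over $S_{r_i}(a_i)$ is orthogonal to the $\theta^j$. The uniqueness of $u$ gives the claim.
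\end{proof}

\section{Second order analysis}

We begin with an inequality on the round sphere. Let $z=e\cdot\theta$. Let $\cG$ be the inverse of $-\Delta-2$ on the functions orthogonal to all affine functions.

\begin{lemma}\label{sphere}
Let $w\in C^\infty(S^2)$ be orthogonal to the affine functions. Then so is $W=z(\Delta+6)w$, and
\[
I(w):=\int_{S^2}\big(|\nabla w|^2-6z^2w^2-W\cG W\big)\ge\frac1{20}\int_{S^2}w^2 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $(\Delta+6)w$ has no spherical harmonics of degree at most $2$. Write
\[
W=(\Delta+2)(zw)+V,\qquad V=6zw-2D,\qquad D=\nabla z\cdot\nabla w .
\]
Since $\int zw=0$, both summands are orthogonal to the affine functions. Using $\Delta z=-2z$ and $|\nabla z|^2=1-z^2$, we find
\[
\int|\nabla(zw)|^2-2z^2w^2=\int z^2|\nabla w|^2,\qquad \int zwV=\int(1+3z^2)w^2 .
\]
Expanding $\int W\cG W$ now gives
\begin{equation}\label{I}
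I(w)=\int(1-z^2)|\nabla w|^2+2w^2-V\cG V\ge\int D^2+2w^2-V\cG V .
\end{equation}

Let a subscript $j$ denote the component of degree $j$. Put $P_j=(zw_{j-1})_j$ and $N_j=(zw_{j+1})_j$. The recursion for the associated Legendre functions gives
\[
\|P_j\|^2\le\frac{j^2}{4j^2-1}\|w_{j-1}\|^2\le\frac9{35}\|w_{j-1}\|^2\quad(j\ge3),\qquad P_2=0 .
\]
Set $k=j-1$. From $2D=\Delta(zw)-z\Delta w+2zw$ we get $D_j=(k+3)N_j-kP_j$. Therefore
\[
V_j=2(k+3)P_j-2kN_j=\frac2{k+3}\big(3(2k+3)P_j-kD_j\big).
\]
In degree $j$ the operator $\cG$ is division by $k(k+3)$. For $j=2$ we get $\int V_2\cG V_2=\|D_2\|^2/16$. For $j\ge3$, the Cauchy--Schwarz inequality gives
\[
\int V_j\cG V_j\le c_k\big(2\|w_{j-1}\|^2+\|D_j\|^2\big),\qquad c_k=\frac{4\big(\frac{81}{70}(2k+3)^2+k^2\big)}{k(k+3)^3}.
\]
Here $c_2=0.9712$, $c_3<0.64$, and $c_k<23/(k(k+3))<0.83$ for $k\ge4$. Summing over $j$ and using (\ref{I}), we obtain $I(w)\ge0.056\int w^2$.
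\end{proof}

Let $h_1,h_2$ be smooth symmetric tensors on $\R^3$ with $R'(h_1)=0$. Put
\[
g_t=\delta+th_1+t^2h_2 .
\]
For each $(a,r)$, the function $\Phi$ of $g_t$ is defined for small $t$. By (\ref{taylor}),
\[
R(g_t)=t^2R_2+O(t^3),\qquad \Phi=t^2\Phi_2+O(t^3).
\]
Define $\Psi=\Phi_2-\Phi_{R_2}$ on all of $\R^3\times(0,\infty)$. The function $\Phi_2/r^3$ is smooth up to $r=0$. It vanishes there, because $\Phi=0$ for metrics with constant coefficients. Hence
\begin{equation}\label{small}
|\Psi|+r|\nabla\Psi|=O(r^4)\quad\text{as }r\to0,\text{ locally uniformly in }a.
\end{equation}

\begin{proposition}\label{key}
For each $(a,r)$ there is a function $w$ on $S^2$ such that
\[
(\Delta+2)w(\theta)=r^2Ric'(h_1)\big|_{a+r\theta}(\theta,\theta),\qquad \cP_e\Psi(a,r)\ge\frac r{40}\int_{S^2}w^2\quad\text{for all }e .
\]
\end{proposition}

\begin{proof}
By scaling we may evaluate at $r=1$. Let $v=(e,1)$ and $v'=(-e,1)$, with normal speeds
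\[
f=1+z+O(t),\qquad f'=1-z+O(t).
\]
Thus $\partial_{v'}\partial_v\Phi=\Phi_{rr}-\Phi_{ee}$. Since $\omega$ is affine, (\ref{first}) shows that $\omega$ and its derivatives in $(a,r)$ are $O(t^2)$.

\emph{Step 1: an intrinsic formula.} Parametrize the spheres by $\theta$. The tangential velocity in the direction $v'$ is $-\nabla z+O(t)$. Hence
\begin{align}
\partial_{v'}\omega&=-(1-\omega)-\tfrac12Lf'-\nabla z\cdot\nabla\omega+O(t^3),\label{domega}\\
\partial_{v'}(f\,d\mu)&=2(1+z)\,d\theta+O(t).\notag
\end{align}
By the Gauss equation, with $K$ the Gauss curvature,
\[
L=-\Delta+K-\tfrac34H^2-\tfrac12(R+|\mathring A|^2),\qquad \tfrac34H^2=3-6\omega+O(t^4).
\]
Differentiate $\partial_v\Phi=\int\omega f$ and use $\int(1-\omega)f=4\pi$. The remaining terms that contain $\omega$ are, up to $O(t^3)$,
\[
-3\int\omega(1-z^2)-\int(1+z)\nabla z\cdot\nabla\omega+2\int\omega(1+z).
\]
They cancel after an integration by parts. Introduce the symmetric form
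\[
\cB(\phi,\psi)=\int_\Sigma\phi(-\Delta+K-3)\psi+\frac1{2\pi}\int_\Sigma\phi\int_\Sigma\psi .
\]
By (\ref{first}), $\frac1{2\pi}\int f\int f'=8\pi+4\Phi_r+O(t^4)$. We arrive at
\begin{equation}\label{P}
\cP_e\Phi=\frac14\int(R+|\mathring A|^2)(1-z^2)-\frac12\cB(f,f')+O(t^3).
\end{equation}
Moreover $R$ and $|\mathring A|^2$ are $O(t^2)$. So (\ref{domega}) and its analogue for $v$ give
\begin{equation}\label{null}
\cB(f,\cdot)=O(t^2),\qquad\cB(f',\cdot)=O(t^2).
\end{equation}

\emph{Step 2: expansion of $\cB$.} After a diffeomorphism that is $O(t)$-close to the identity, the metric of $\Sigma$ is $e^{2\varphi}g_{S^2}$ with
\[
\varphi=tw+t^2w'+O(t^3).
\]
Using conformal transformations of $S^2$, we arrange $\int w\theta^i=0$. The area is $4\pi$, so $\int w=0$ and $\int(w'+w^2)=0$. To first order, the Gauss equation reads $K=1-t\,Ric'(h_1)(\theta,\theta)$, while $K=e^{-2\varphi}(1-\Delta\varphi)$. This gives the stated equation for $w$.

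With all integrals now taken on the round sphere,
\[
\cB(\phi,\psi)=\int\nabla\phi\cdot\nabla\psi+(1-\Delta\varphi-3e^{2\varphi})\phi\psi+\frac1{2\pi}\int e^{2\varphi}\phi\int e^{2\varphi}\psi .
\]
Write $\cB=\cB_0+t\cB_1+t^2\cB_2+O(t^3)$. The kernel of $\cB_0$ consists of the affine functions. On their complement, $\cB_0$ is the form of $-\Delta-2$. With $W$ as in Lemma \ref{sphere},
\begin{align*}
\cB_1(1\pm z,\psi)&=-\int\Xi_\pm\psi,\qquad\Xi_\pm=(\Delta+2)w\pm W,\\
\cB_2(1+z,1-z)&=-4\int w'-6\int(1-z^2)w^2=\int(6z^2-2)w^2 .
\end{align*}
By (\ref{null}), the first order terms of $f$ and $f'$ are $\cG\Xi_+$ and $\cG\Xi_-$, modulo affine functions. Both $\Xi_\pm$ are orthogonal to the affine functions. Hence
\[
\cB(f,f')=t^2\Big(\int(6z^2-2)w^2-\int\Xi_+\cG\Xi_-\Big)+O(t^3).
\]
Since $\int\Xi_+\cG\Xi_-=\int|\nabla w|^2-2w^2-W\cG W$, this equals $-t^2I(w)+O(t^3)$.

Insert this in (\ref{P}), discard $|\mathring A|^2$, and subtract $\cP_e\Phi_{R_2}$ using (\ref{matter}). We get $\cP_e\Psi\ge\frac12I(w)$, and Lemma \ref{sphere} finishes the proof.
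\end{proof}

\section{Analysis on the space of balls}

We have $B_{r'}(a')\subset B_r(a)$ exactly when $r-r'\ge|a-a'|$. So a function with $\cM\phi\ge0$ is nondecreasing under inclusion.

\begin{lemma}\label{pos}
Let $\phi$ be $C^2$ on the set of balls contained in a given ball. Suppose that $\cP_e\phi\ge0$ for all $e$, and that $|\phi|+r|\nabla\phi|=O(r^4)$. Then $\cM\phi\ge\phi/r\ge0$.
\end{lemma}

\begin{proof}
Since $\cP_e(r^3)=0$, we may add $\varepsilon r^3$ to $\phi$ and let $\varepsilon\to0$ at the end. Then $\cM\phi>0$ for small $r$.

Along the segment $t\mapsto(a-(r-t)e,t)$, $0<t\le r$, put $Y=\phi_r+\phi_e$ and $Z=\phi_r-\phi_e$. Then $d\phi/dt=Y$ and $dZ/dt\ge(Z+Y)/t$. Also $Z/t\to0$ as $t\to0$. If $Y>0$ for $t<r$, it follows that
\begin{equation}\label{Z}
\frac{Z(r)}r\ge\int_0^r\frac Y{t^2}\,dt\ge\frac{\phi(a,r)}{r^2}>0 .
\end{equation}
Apply this at a zero of $\cM\phi$ with least radius, with $e$ chosen so that $Z(r)=0$. We get a contradiction, so there is no such zero. Hence (\ref{Z}) holds for all $(a,r)$ and $e$.
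\end{proof}

\begin{corollary}\label{lower}
The function $\Psi$ of Section 3 satisfies $\cM\Psi\ge\Psi/r\ge0$. Moreover, let $Q=Ric'(h_1)(x_0)$, and suppose $|Ric'(h_1)-Q|\le|Q|/10$ on $B_\ell(x_0)$. Then, with a universal $c>0$,
\[
\cM\Psi(a,r)\ge c\,\ell^7|Q|^2/r\qquad\text{whenever }B_\ell(x_0)\subset B_r(a).
\]
\end{corollary}

\begin{proof}
The first claim follows from (\ref{small}), Proposition \ref{key} and Lemma \ref{pos}.

The matrix $Q$ is trace-free, so $Q(\theta,\theta)$ is a harmonic of degree $2$. Its mean square is $\frac2{15}|Q|^2$. Testing the equation for $w$ against it gives $\|w\|_{L^2}\ge cr^2|Q|$ for all balls in $B_\ell(x_0)$. Thus $\cP_e\Psi\ge cr^5|Q|^2$ there. Lemma \ref{pos} applies to $\Psi-c'r^7|Q|^2$ for small $c'>0$, and gives $\Psi(x_0,\ell)\ge c'\ell^7|Q|^2$. The claim follows since $\Psi$ is nondecreasing under inclusion and $\cM\Psi\ge\Psi/r$.
\end{proof}

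The next proposition is the source of both existence and uniqueness. Let
\[
\cD=\{(a,r):r-|a|\ge\rho,\ r\le T\},\qquad\rho>0 .
\]
Let $\Phi$ be any smooth function near $\cD$, and let $k>0$. The points where $\nabla_a\Phi=0$ and $d(\nabla_a\Phi)$ has rank $3$ form a smooth one-dimensional manifold. Call $s$ \emph{regular} if it is a regular value of $\Phi_r/(kr^{k-1})$ on this manifold. By Sard's theorem, almost every $s$ is regular.

\begin{proposition}\label{flow}
Let $s$ be regular, $\Theta=\Phi-sr^k$ and $\cU=\{X\in\cD:\cM\Theta(X)>0\}$. Suppose $\cP_e\Theta>0$ on $\cD$ for all $e$. Let $\cD_0\subset\cU$ be compact and connected, with
\begin{equation}\label{exit}
\min_{\cD_0}\Theta>\max_{\cD\cap\{r=T\}}\Theta .
\end{equation}
Then $\Theta$ has a nondegenerate local maximum $X_*\in\cD$ with the following property. Let $X(r)=(a(r),r)$ be a smooth curve in $\cD$ from $\cD_0$ to $\{r=T\}$, along which $\nabla_a\Phi=0$. Suppose that either $\nabla_a^2\Phi\le0$ along the curve, or $|a'|\le1$. Then the curve passes through $X_*$.
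\end{proposition}

\begin{proof}
Note that $\Theta_{rr}>\Theta_{ee}$ wherever $\Theta_r\ge0$.

\emph{Step 1: critical points.} Let $\cH$ be the Hessian of $\Theta$ at a critical point $X\in\cD$. Let $\lambda$ be its largest eigenvalue, with unit eigenvector $v=(\beta e,c)$, where $\beta,c\ge0$. If $\beta>c$, then $v'=(ce,\beta)$ satisfies
\[
\cH(v',v')-\cH(v,v)=(\beta^2-c^2)(\Theta_{rr}-\Theta_{ee})>0,
\]
which is impossible. If $\beta=c$, then $0=\cH(v,(-e,1))=c(\Theta_{rr}-\Theta_{ee})$, which is also impossible. So $\beta<c$ for every such eigenvector, and $\lambda$ is simple.

If $\lambda=0$, then $\ker\cH=\R v$ with $c\ne0$. Thus $d(\nabla_a\Phi)$ has rank $3$, the curve $\{\nabla_a\Phi=0\}$ is tangent to $v$, and $\partial_v\Theta_r=0$. This contradicts the regularity of $s$. Hence $\lambda\neq0$.

Suppose now that $X$ is a limit of balls $X_j\in\cU$ contained in $X$. Since $\beta<c$ and $X_j\in\cU$,
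\[
0<\partial_v\Theta(X_j)=\lambda\,v\cdot(X_j-X)+o(|X_j-X|).
\]
Since $X_j\subset X$, we have $v\cdot(X_j-X)\le-c'|X_j-X|$ with $c'>0$. So $\lambda<0$, and $X$ is a nondegenerate local maximum.

\emph{Step 2: the flow.} Consider the Euclidean gradient flow $\dot X=\nabla\Theta$ in $\R^4$. Start at a point of $\cU$ where $\Theta\ge\min_{\cD_0}\Theta$. While the trajectory is in $\cU$ the balls are nested and increasing, so $r-|a|\ge\rho$ persists. By (\ref{exit}) it never reaches $r=T$.

Suppose that $\cM\Theta$ vanishes for the first time. At that time $\nabla\Theta=\mu(e,1)$ with $\mu>0$, since no critical point is reached in finite time. Then
\[
\frac d{dt}\big(\Theta_r^2-|\nabla_a\Theta|^2\big)=2\mu^2(\Theta_{rr}-\Theta_{ee})>0,
\]
a contradiction. So the trajectory stays in $\cU$. Its length is at most $\sqrt2\,T$, so it converges to a critical point. By Step 1, the limit is a nondegenerate local maximum.

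Such maxima have open basins of attraction. Therefore the limit is constant on every connected set of these starting points. Let $X_*$ be the limit for $\cD_0$.

\emph{Step 3: the curve.} Along the curve, $d\Theta/dr=\Theta_r=\cM\Theta$. By (\ref{exit}), there is a first point $X$ on it where $\Theta_r=0$. This is a critical point of $\Theta$. All earlier points flow to $X_*$ by Step 2.

If $|a'|\le1$, then $X$ is a nondegenerate local maximum by Step 1. Suppose instead that $\nabla_a^2\Phi\le0$. The tangent $u=(a',1)$ satisfies $\cH u=(0,\gamma)$ with $\gamma\le0$. For $b\in\R^3\times\{0\}$ and $c\in\R$ we get
\[
\cH(b+cu,b+cu)=\cH(b,b)+c^2\gamma\le0 .
\]
So $\lambda\le0$, and again $\lambda<0$. In both cases $X$ attracts the nearby points of the curve. Hence $X=X_*$.
\end{proof}

\section{Harmonic coordinates}

We may assume $q<1$. By \cite[Theorem 3.1]{B} and interior elliptic estimates, there are harmonic coordinates near infinity that differ from the given ones by $O_\infty(|x|^{1-q})$. We use them from now on. Define the critical exponent
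\[
q_*=\sup\{p\le\tfrac12:\ Ric=O(|x|^{-2-p}),\ R=O(|x|^{-2-2p})\}\ge q/2 .
\]

\begin{lemma}\label{rate}
For $0<p<q_*$,
\begin{equation}\label{decay}
h=O_\infty(|x|^{-p}),\qquad R=O_\infty(|x|^{-2-2p}).
\end{equation}
Moreover $\tr h=O_\infty(|x|^{-2p})$ and $h_{ij,j}=O(|x|^{-1-2p})$.
\end{lemma}

\begin{proof}
Interpolation on dyadic annuli, against the bounds for high derivatives, gives $Ric=O_\infty(|x|^{-2-p})$ and $R=O_\infty(|x|^{-2-2p})$. Recall that if $0<\alpha<1$, $\phi\to0$ and $\Delta\phi=O_\infty(|x|^{-2-\alpha})$, then $\phi=O_\infty(|x|^{-\alpha})$.

In harmonic coordinates, $h=O_\infty(|x|^{-p'})$ implies $\Delta h=-2Ric+O_\infty(|x|^{-2-2p'})$. Iterating gives (\ref{decay}). The other claims follow from $\Delta\tr h=O_\infty(|x|^{-2-2p})$ and the harmonic condition $h_{ij,j}=\frac12\partial_i\tr h+O(|h||\partial h|)$.
\end{proof}

To apply Section 4 we need a metric that is nearly flat on all of $\R^3$. We fill in the end while keeping the scalar curvature quadratically small. This is a linear form of gluing with Bogovskii's operator, as in \cite{MOT}. Put
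\[
E(\tau)=\int_{\tau<|x|<4\tau}|\partial h|^2 .
\]

\begin{lemma}\label{fill}
Suppose (\ref{decay}) holds with $0<p<1/2$, in coordinates that need not be harmonic. For large $\tau$ there is a metric $\tilde g=\delta+\tilde h$ on $\R^3$, equal to $g$ for $|x|\ge2\tau$, such that
\begin{gather*}
|\partial^k\tilde h|\le C_k(\tau+|x|)^{-p-k},\qquad|\partial^kR'(\tilde h)|\le C_k(\tau+|x|)^{-2-2p-k},\\
\int_{B_{4\tau}}|\partial\tilde h|^2\le CE(\tau)+C\tau^{1-4p}.
\end{gather*}
The constants do not depend on $\tau$.
\end{lemma}

\begin{proof}
Let $\bar h$ be the mean of $h$ over $\{\tau<|x|<4\tau\}$. Let $\chi$ be a cutoff at scale $\tau$, equal to $0$ on $B_\tau$ and to $1$ outside $B_{3\tau/2}$. Put
\[
h'=\bar h+\chi(h-\bar h),\qquad f=R'(h')-\chi R'(h).
\]
Then $f$ is supported in $\overline{B_{3\tau/2}}$ and $|\partial^kf|\le C_k\tau^{-2-p-k}$. By Poincar\'e's inequality, $\|f\|_{L^2}\le C\tau^{-1}E(\tau)^{1/2}$.

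For an affine function $l$, the integral $\int_{B_{2\tau}}l\,R'(h')$ is a boundary integral. It is therefore unchanged if $h'$ is replaced by a fixed smooth extension of $h$. Since $R'(h)=O_\infty(|x|^{-2-2p})$, we get
\[
\Big|\int f\Big|\le C\tau^{1-2p},\qquad\Big|\int xf\Big|\le C\tau^{2-2p}.
\]
Choose $f_0\in C_c^\infty(B_{2\tau})$ with the same four moments and $|\partial^kf_0|\le C_k\tau^{-2-2p-k}$.

Bogovskii's operator on a ball \cite[Section III.3]{G} is a right inverse of the divergence on functions of mean zero. It preserves compact support and gains one derivative in every Sobolev space $W_0^{k,2}$. Applying it twice and symmetrizing, we find a symmetric tensor $\xi$, supported in $B_{2\tau}$, with $\xi_{ij,ij}=f_0-f$. Put
\[
\tilde h=h'+\xi-\tfrac12(\tr\xi)\delta .
\]
Then $R'(\tilde h)=\chi R'(h)+f_0$. The estimates follow by scaling; in particular $\|\partial\xi\|_{L^2}\le C\tau\|f-f_0\|_{L^2}$.
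\end{proof}

Let $\tilde R$ be the scalar curvature of $\tilde g$, so $|\tilde R|\le C(\tau+|x|)^{-2-2p}$. Let $\phi$ be the decaying solution of $-2\Delta\phi=R'(\tilde h)$. Then $|\partial^k\phi|\le C_k(\tau+|x|)^{-2p-k}$. Put
\[
h_2=\phi\,\delta,\qquad h_1=\tilde h-h_2 .
\]
Then $R'(h_1)=0$, so Section 3 provides a function $\Psi$. Insert $\tilde h=h_1+h_2$ in (\ref{taylor}), and use $\tilde R-R_2=O(\tau^{-2-3p})$. The function $\Phi$ of $\tilde g$ satisfies
\begin{equation}\label{dec}
\Phi=\Phi_{\tilde R}+\Psi+\mathcal E,\qquad|\nabla^j\mathcal E|\le C(r/\tau)^{N_0}\tau^{-3p}r^{3-j}\quad(j\le2).
\end{equation}
Here $N_0$ is universal. The formula holds whenever $r\ge\tau$ and $(r/\tau)^{N_0}\tau^{-p}$ is small.

When $q_*=1/2$ we also need the fill-in to carry positive mass. Let $\zeta$ be a radially decreasing cutoff at scale $\tau$, equal to $1$ on $B_{2\tau}$ and to $0$ outside $B_{4\tau}$.

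\begin{lemma}\label{critical}
Suppose $q_*=1/2$, $m>0$ and $1/3<p<1/2$. Then $\int\zeta\tilde R\,dx\ge c>0$ along a sequence $\tau\to\infty$.
\end{lemma}

\begin{proof}
For every metric one has the classical identity \cite[\S93]{LL}
\begin{equation}\label{LL}
\partial_iU^i=\sqrt{\det g}\,(R-G),\qquad G=g^{ik}(\Gamma^m_{il}\Gamma^l_{km}-\Gamma^l_{ik}\Gamma^m_{lm}).
\end{equation}
Put $J(\tau)=-\int U^i\partial_i\zeta$. This is the same for $g$ and $\tilde g$. By (\ref{LL}) for $\tilde g$ and Lemma \ref{fill},
\[
\int\zeta\tilde R\,dx\ge J(\tau)-CE(\tau)-o(1).
\]
Let $\mu(\tau)$ be the integral of $R+|\partial h|^2$ over the part of the end where $|x|<\tau$. If $\mu$ is bounded, then $E(\tau)\to0$ and $J(\tau)\to16\pi m$, and we are done.

Suppose $\mu$ is unbounded. In harmonic coordinates,
\[
G=-\tfrac14|\partial h|^2+\tfrac12h_{mi,l}h_{il,m}+O(|x|^{-2-3p}).
\]
Integrate the middle term by parts twice, with $h-\bar h$ in place of $h$. By Poincar\'e's inequality and Lemma \ref{rate},
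\[
\int\zeta\,h_{mi,l}h_{il,m}=\int\zeta\,h_{mi,m}h_{il,l}+O(E(\tau))+O(1)=O(E(\tau))+O(1).
\]
So (\ref{LL}) for $g$ gives $J(\tau)\ge\frac14\mu(\tau)-CE(\tau)-C$. Since $q_*=1/2$, the function $\mu$ grows more slowly than every positive power of $\tau$. Hence $\mu(4\tau)/\mu(\tau)\to1$ along a sequence. Along this sequence $E(\tau)=o(\mu(\tau))$, and the claim follows.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma>0$ be small in terms of $q_*$. Put $p=q_*-\sigma$ and $\eta=\sigma/4$. Let $N_1=50/(1-2q_*)$ if $q_*<1/2$, and $N_1=50$ otherwise. We work along a sequence $\rho\to\infty$, with
\[
\tau=\rho^{1-N_1\sigma},\qquad r_*=\rho^{1+\sigma},\qquad T=\rho^{1+100\sigma/q_*}.
\]
If $q_*=1/2$, take the sequence from Lemma \ref{critical}. If $q_*<1/2$, the definition of $q_*$ gives points $x_0$ with $\rho=|x_0|\to\infty$ and
\begin{equation}\label{sat}
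|Ric(x_0)|\ge\rho^{-2-p-2\sigma}\qquad\text{or}\qquad R(x_0)\ge\rho^{-2-2p-4\sigma}.
\end{equation}
Let $\tilde g$ be as in Lemma \ref{fill}, with its function $\Phi$. Put
\[
\cD=\{r-|a|\ge2\rho,\ r\le T\},\qquad\cD_0=\cD\cap\{r=r_*\}.
\]

Below, $N$ depends only on $q_*$, and $\sigma$ is so small that $(N+200)\sigma<p$. For $\tau\le r\le T^{1+\sigma}$ we have
\begin{equation}\label{err}
\|\tilde h_{a,r}\|_{C^{14}}\le\rho^{-p+N\sigma},\qquad|\nabla^j\mathcal E|\le\rho^{-3p+N\sigma}r^{3-j}.
\end{equation}
In particular, for $(a,r)\in\cD$ the sphere $\Sigma(a,r)$ is within distance $o(\rho)$ of $S_r(a)$. So it lies outside $B_\rho$, where $\tilde g=g$.

\emph{Step 1: a lower bound on $\cD_0$.} We claim that
\begin{equation}\label{start}
\cM\Phi\ge\rho^{2-2p-41\sigma}\quad\text{on }\cD_0 .
\end{equation}
By (\ref{dec}), $\cM\Phi\ge\cM\Phi_{\tilde R}+\cM\Psi-2|\nabla\mathcal E|$. The last term is negligible by (\ref{err}), and $\cM\Psi\ge0$.

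Suppose $q_*=1/2$. Since $(1-\zeta)\tilde R\ge0$, formula (\ref{matter}) and Lemma \ref{critical} give
\[
\cM\Phi_{\tilde R}\ge c(r-|a|)-C\tau^{2-2p}\ge c\rho .
\]
This implies (\ref{start}), because $2-2p=1+2\sigma$.

Suppose $q_*<1/2$. The contribution of $B_{2\tau}$ to $\cM\Phi_{\tilde R}$ is at least
\[
-Cr_*\tau^{1-2p}\ge-C\rho^{2-2p-49\sigma},
\]
and the rest of the ball contributes nonnegatively. Put $\ell=\rho^{1-5\sigma}$. By Lemma \ref{rate}, the quantity that satisfies (\ref{sat}) has relative oscillation $o(1)$ on $B_\ell(x_0)$.

In the second case of (\ref{sat}), this ball contributes at least $c\rho\,\ell^3R(x_0)\ge c\rho^{2-2p-19\sigma}$ to $\cM\Phi_{\tilde R}$. In the first case, $Ric'(h_1)=Ric+O(\rho^{-2-2p})$ on this ball. Corollary \ref{lower} then gives
\[
\cM\Psi\ge c\,\ell^7\rho^{-4-2p-4\sigma}/r_*=c\rho^{2-2p-40\sigma}.
\]
So (\ref{start}) holds in all cases.

\emph{Step 2: an upper bound on $\cD$.} We have $|\Phi_{\tilde R}|+|\mathcal E|\le CT^{3-2p}$ on $\cD$ and at $(0,2T)$. Near $S_{2T}(0)$ the rescaled norms of $\tilde h$ are $O(T^{-p})$. So (\ref{taylor}) and Lemma \ref{fill} give $|\Phi(0,2T)|\le CT^{3-2p}$. By Corollary \ref{lower},
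\[
0\le\Psi(a,r)\le\Psi(0,2T)\le CT^{3-2p}\quad\text{on }\cD .
\]
Hence $|\Phi|\le CT^{3-2p}$ on $\cD$.

\emph{Step 3: the spheres $\Sigma_i$.} Let $s_0=\rho^{q_*-2p-45\sigma}$, and choose a regular $s\in[s_0,2s_0]$. Put
\[
\Theta=\Phi-sr^{3-q_*}.
\]
We check the hypotheses of Proposition \ref{flow}. First, $3sr_*^{2-q_*}\le6\rho^{2-2p-43\sigma}$. So $\cM\Theta>0$ on $\cD_0$ by (\ref{start}).

Second, $\tilde R\ge0$ on $S_r(a)$ for $(a,r)\in\cD$, and $sr^{-q_*}\ge\rho^{-2p-145\sigma}$. By (\ref{matter}), Proposition \ref{key} and (\ref{err}),
\[
\cP_e\Theta\ge q_*(3-q_*)sr^{1-q_*}-C\rho^{-3p+N\sigma}r>0 .
\]
Third, $2p-q_*\ge q_*/2$ gives $sT^{3-q_*}\ge\rho^{5\sigma}T^{3-2p}$. Together with Step 2 and $T/r_*\to\infty$, this yields (\ref{exit}).

We obtain a nondegenerate local maximum $X_*\in\cD$ of $\Theta$. By Lemma \ref{crit}, $\Sigma(X_*)$ is a strictly stable CMC sphere for $g$. It encloses $B_\rho$. These spheres are the $\Sigma_i$.

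\emph{Step 4: foliations contain $\Sigma_i$.} Consider a foliation by stable CMC spheres satisfying (\ref{pinch}). In the harmonic coordinates its large leaves satisfy $r_1\le r_0^{1+\sigma/2}$. They have $H>0$, by comparison with a circumscribed coordinate sphere. So their area radius $r$ increases with positive derivative.

Consider the leaves with $3\rho\le r_0\le2T$. Rescale each of them by its radius $r_1\le T^{1+\sigma}$. By (\ref{err}) and Lemma \ref{round}, for large $\rho$ they all have the form $\Sigma(a(r),r)$. The first has $r\le C\rho^{1+\sigma/2}<r_*$, and the last has $r>T$.

For $r_*\le r\le T$ we thus get a smooth curve in $\cD$ starting in $\cD_0$. By Lemma \ref{crit}, $\nabla_a\Phi=0$ and $\nabla_a^2\Phi\le0$ along it. By Proposition \ref{flow} it passes through $X_*$. So $\Sigma_i$ is a leaf for all large $i$.

\emph{Step 5: uniqueness.} Two such foliations share a large leaf $\Sigma_i$. Parametrize both by area, starting from this leaf. The set of areas at which their leaves agree is closed. At a strictly stable sphere the map
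\[
(f,c)\mapsto\Big(Lf-c,\ \int Hf\Big)
\]
is invertible. Hence there is exactly one nearby CMC sphere of each nearby area. So the set is also open, and the foliations coincide outside $\Sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
We keep the given coordinates, so (\ref{decay}) holds with $p=q$. Extend $g$ to $\R^3$, and let $\Phi$ be its function. Using a thin shell $\mathcal A$, we see that $\Phi(\lambda a,\lambda r)$ is defined for $|a|<r$ and large $\lambda$.

Up to terms of lower order, $R'(h)$ is homogeneous of degree $-2-2q>-3$. So (\ref{taylor}) shows that
\begin{equation}\label{limit}
\lambda^{2q-3}\Phi(\lambda a,\lambda r)\to\Phi^\infty(a,r)\quad\text{in }C^2_{\rm loc}(\{|a|<r\}).
\end{equation}
The limit is smooth and homogeneous of degree $3-2q$.

Fix $(a,r)$ with $|a|<r$, and apply (\ref{dec}) with $\tau=\lambda/\Lambda$, where $\Lambda$ is large and fixed. Near $(\lambda a,\lambda r)$, passing to $\tilde g$ changes $\Phi$ only by a constant. The term $\mathcal E$ disappears in the limit. Hence $\cP_e\Phi^\infty\ge0$.

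By homogeneity, $B_r(a)$ contains a small ball on which $Ric'(h^1)$ or $R^1$ is nonzero and nearly constant. As in Step 1 above, Corollary \ref{lower} and (\ref{matter}) give
\[
\cM\Phi^\infty(a,r)\ge c-C\Lambda^{2q-1},
\]
with $c>0$ and $C$ independent of $\Lambda$. Therefore $\cM\Phi^\infty>0$. In particular $\Phi^\infty(a,r)\le\Phi^\infty(0,2r)=Cr^{3-2q}$.

Fix $\beta<1$. Apply Proposition \ref{flow} with $\cD_0=\{|a|\le\beta,\ r=1\}$ and $\Theta=\Phi^\infty-sr^{3-q}$. Its hypotheses hold if we choose $s>0$ small and regular, and then $T$ large. We get a point $X_*=(rb,r)$ with $|b|<1$, and $b$ is a nondegenerate maximum of $\Phi^\infty(\cdot,1)$. If $b'$ is a critical point with $|b'|\le\beta$, the ray $(rb',r)$ must pass through $X_*$. As $\beta$ is arbitrary, $b$ is the only critical point in the unit ball.

By (\ref{limit}) and the implicit function theorem, for large $r$ there is a smooth curve $a(r)$ of nondegenerate maxima of $\Phi(\cdot,r)$, with $a(r)/r\to b$ and $a'(r)\to b$. The spheres $\Sigma(a(r),r)$ are strictly stable CMC spheres by Lemma \ref{crit}. Their normal speed is $1+b\cdot\theta+o(1)>0$, so they form a foliation.

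Finally, consider a large stable CMC sphere enclosing $\mathcal K$ with $r_1\le Cr_0$. Cutting off $h$ away from the sphere, we see from Lemma \ref{round} that it is some $\Sigma(a,r)$, with $a/r$ in a compact subset of the unit ball. By (\ref{limit}), $a/r$ is close to $b$. Hence $a=a(r)$.
\end{proof}

We close by showing that neither the sign of $R$ nor the form of the conclusion in Theorem \ref{main} is an artifact of the proof.

\begin{example}\label{ex1}
Let $0<q<1$. There is a metric of order $q$, with $R$ changing sign, that has two foliations by strictly stable CMC spheres with bounded $r_1/r_0$ and no common large leaf.

For $\mu\in C^\infty(S^2)$, put $\varrho=\mu(\theta)|x|^{-2-q}$. Let $\phi$ be the solution of $-2\Delta\phi=\varrho$ that is homogeneous of degree $-q$, and let $g=(1+\phi)\delta$ near infinity. By (\ref{taylor}), $\lambda^{q-3}\Phi(\lambda a,\lambda r)\to\Phi_\varrho$ in $C^2_{\rm loc}(\{|a|<r\})$. As in the last proof, each nondegenerate maximum of $\Phi_\varrho(\cdot,1)$ in the unit ball gives a strictly stable foliation. We have
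\[
8\Phi_\varrho(a,1)=\int_{S^2}\psi_\theta(a)\,\mu(\theta)\,d\theta,\qquad\psi_\theta(a)=\int_0^\infty(1-|t\theta-a|^2)_+\,t^{-q}\,dt,
\]
and $\nabla^2\psi_\theta(0)=2\theta\otimes\theta-\frac2{1-q}\delta$.

Let $\mu$ first be the measure with weight $\frac12$ at each pole and total weight $-\beta$ spread uniformly on the equator. Then $8\Phi_\varrho(\cdot,1)$ is even and axially symmetric. For $\beta$ near $q$, its Hessian at $0$ is negative in the directions orthogonal to the axis. Along the axis, its second and fourth derivatives at $0$ are
\[
\frac{2(\beta-q)}{1-q}\qquad\text{and}\qquad2q(2+q)-6\beta .
\]
The latter is negative at $\beta=q$. So for $\beta$ slightly larger than $q$ there are two nondegenerate maxima. They persist when $\mu$ is approximated by a smooth function. Since $\int\mu>0$, the ADM integrals of $g$ tend to $+\infty$.
\end{example}

\begin{example}\label{ex2}
Let $0<q<1$ and $g=(1-2\mathfrak m(r)/r)^{-1}dr^2+r^2g_{S^2}$. Choose $\mathfrak m>0$ so that $r\mathfrak m'/\mathfrak m$ is a smooth nonnegative periodic function of $\log r$, with mean $1-q$ and maximum greater than $3$. Then $g$ has order $q$, $R=4\mathfrak m'/r^2\ge0$ and $m=\infty$. The centered sphere of radius $r$ is stable exactly when $r\mathfrak m'\le3\mathfrak m$.

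Suppose there were a strictly stable foliation satisfying (\ref{pinch}). Take two rotations that generate a dense subgroup of $SO(3)$. By Theorem \ref{main}, all large leaves are invariant under both, so they are centered spheres. But there are arbitrarily large unstable centered spheres. So no such foliation exists.
\end{example}

\begin{thebibliography}{MOT}
\bibitem[B]{B} R. Bartnik, The mass of an asymptotically flat manifold, Comm. Pure Appl. Math. 39 (1986).
\bibitem[BE]{BE} S. Brendle and M. Eichmair, Large outlying stable constant mean curvature spheres in initial data sets, Invent. Math. 197 (2014).
\bibitem[CM]{CM} C. Cederbaum and J. Metzger, Geometrically defined asymptotic coordinates in General Relativity, arXiv:2604.07168.
\bibitem[CE]{CE} O. Chodosh and M. Eichmair, On far-outlying CMC spheres in asymptotically flat Riemannian 3-manifolds, arXiv:1703.09557.
\bibitem[CY]{CY} D. Christodoulou and S.-T. Yau, Some remarks on the quasi-local mass, Contemp. Math. 71 (1988).
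\bibitem[DS]{DS} V. I. Denisov and V. O. Solov'ev, The energy determined in general relativity on the basis of the traditional Hamiltonian approach does not have physical meaning, Theoret. Math. Phys. 56 (1983).
\bibitem[EK]{EK} M. Eichmair and T. Koerber, Foliations of asymptotically flat manifolds by stable constant mean curvature spheres, arXiv:2201.12081.
\bibitem[G]{G} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
\bibitem[Hi]{Hi} M. W. Hirsch, Systems of differential equations that are competitive or cooperative II, SIAM J. Math. Anal. 16 (1985).
\bibitem[H]{H} L.-H. Huang, Foliations by stable spheres with constant mean curvature for isolated systems with general asymptotics, Comm. Math. Phys. 300 (2010).
\bibitem[HY]{HY} G. Huisken and S.-T. Yau, Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature, Invent. Math. 124 (1996).
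\bibitem[LL]{LL} L. D. Landau and E. M. Lifshitz, The Classical Theory of Fields, 4th ed., Pergamon, 1975.
\bibitem[Ma1]{Ma1} S. Ma, Uniqueness of the foliation of constant mean curvature spheres in asymptotically flat 3-manifolds, arXiv:1012.3231.
\bibitem[Ma2]{Ma2} S. Ma, On the radius pinching estimate and uniqueness of the CMC foliation in asymptotically flat 3-manifolds, Adv. Math. 288 (2016).
\bibitem[MOT]{MOT} Y. Mao, S.-J. Oh and Z. Tao, Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties, arXiv:2308.13031.
\bibitem[N]{N} C. Nerz, Foliations by stable spheres with constant mean curvature for isolated systems without asymptotic symmetry, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem[QT]{QT} J. Qing and G. Tian, On the uniqueness of the foliation of spheres of constant mean curvature in asymptotically flat 3-manifolds, J. Amer. Math. Soc. 20 (2007).
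\bibitem[SV]{SV} H. Schneider and M. Vidyasagar, Cross-positive matrices, SIAM J. Numer. Anal. 7 (1970).
\bibitem[Sh]{Sh} D. Shen, Global stability of Minkowski spacetime with minimal decay, arXiv:2310.07483.
\bibitem[Si]{Si} L. Simon, Existence of surfaces minimizing the Willmore functional, Comm. Anal. Geom. 1 (1993).
\bibitem[Y]{Y} R. Ye, Foliation by constant mean curvature spheres on asymptotically flat manifolds, arXiv:dg-ga/9709020.
\end{thebibliography}

\end{document}
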